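\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ind}{\mathop{\overset{\vert}{\smile}}\nolimits}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}

\title{Some NSOP$_{1}$ fields that are not PAC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Infinite simple fields are conjectured to be pseudo-algebraically closed (PAC), and the infinite NSOP$_{1}$ fields found so far are PAC as well. A curve-excluding field, in the sense of Johnson and Ye, is a field that is existentially closed subject to acquiring no new points on a fixed curve of genus at least two. We (a) prove that these fields are NSOP$_{1}$ whenever the curve is not covered by a Fermat curve, (b) describe Kim-independence in them, and (c) show that the condition on the curve is sharp over number fields. This yields an NSOP$_{1}$ field which is large but not PAC, and an NSOP$_{1}$ field which is not even large.
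\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

A field $K$ is \emph{pseudo-algebraically closed} (PAC) if every absolutely irreducible variety over $K$ has a $K$-point. It is \emph{large} if every smooth curve over $K$ with a $K$-point has infinitely many. PAC fields are large. Bounded PAC fields are simple \cite{Hru02,CP98}, and a well-known conjecture says that every infinite simple field is PAC. The evidence includes the theorems that supersimple fields have trivial Brauer group \cite{PSW98}, that large simple fields are bounded \cite{PW23}, and that large stable fields are separably closed \cite{JTWY24}. In the wider class of NSOP$_{1}$ theories there are more fields, such as the $\omega$-free PAC fields and the Frobenius fields \cite{CR16,Cha19,KR20}. To our knowledge, however, every infinite NSOP$_{1}$ field found so far is PAC, and it has remained open whether they must all be PAC, or at least large. We answer both questions in the negative.

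Our setting resembles one from the work of Kestner and Ramsey on quadratic geometries \cite[\S\S 2.2, 2.3, 3.2]{KeR24}. Once the Witt defect of the forms is named, the only permitted extensions of scalars are those that preserve it. This restriction shapes the existentially closed fields, which become PAC with absolute Galois group $\mathbb{Z}_{2}$ instead of algebraically closed. Kestner and Ramsey then obtain NSOP$_{1}$ by writing down a candidate for Kim-independence and amalgamating along a Morley sequence, carrying the defect through the amalgam. Their fields are PAC because a regular extension never turns a given anisotropic plane into a hyperbolic one. We prescribe the defect on a whole family of planes $X^{2} - f(t)Y^{2}$, with $t$ ranging over the field. A regular extension now adds members to the family and may violate the prescription, so the existentially closed fields are no longer PAC. The problem is whether the defect can still be carried through an amalgam.

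Prescribing these defects amounts to forbidding new points on the curve $y^{2} = f(t)$, and it costs nothing to allow an arbitrary curve $C$ of genus at least $2$. The resulting model companion was discovered by Johnson and Ye \cite{JY23}, whose paper is the closest to this one. They proved that it is NSOP$_{4}$ and has TP$_{2}$, and they obtained SOP$_{3}$ from a Fermat curve. We show that Fermat curves are the only source of such behaviour. If $C$ is not covered by a Fermat curve, then every completion is NSOP$_{1}$ and Kim-independence has a Galois-theoretic description (Theorem \ref{thm:main}). This applies to every curve whose Jacobian is not of CM type. For curves over number fields there is a converse (Corollary \ref{cor:sharp}). The promised examples come from the curves $y^{2} = \pm(t^{2}+1)(t^{2}+2)(t^{2}+4)$ (Corollary \ref{cor:examples}). They are not simple, so the conjecture on simple fields is unaffected.

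Section \ref{sec:fields} recalls, with proofs, what we need of the theory of Johnson and Ye. The main new ingredient is in Section \ref{sec:amalgams}: a point of $C$ over an independent amalgam of three fields lies on one of the three sides, unless $C$ is covered by a Fermat curve. Its proof follows a principle going back to Zariski and developed by Libgober \cite{Lib82}, according to which the irregularity of a branched cover is governed by the singular points of the branch curve. In Section \ref{sec:neo} we deduce NSOP$_{1}$. The independence relation used there, and the Galois-theoretic part of the amalgamation, are modelled on the work of Chatzidakis on PAC fields \cite{Cha02,Cha19}.

\section{Curve-excluding fields}\label{sec:fields}

\subsection{The basic theory}

All fields have characteristic $0$, so an extension $F'/F$ is regular exactly when $F$ is relatively algebraically closed in $F'$. We write $G(F)$ for $\Gal(F^{\alg}/F)$. For fields, \emph{independent} means algebraically independent. If $F_{1}$ and $F_{2}$ are independent over $F$ and $F_{1}/F$ is regular, then they are linearly disjoint over $F$ and $F_{1}F_{2}/F_{2}$ is regular. We use this without comment.

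Fix a field $K_{0}$ and a smooth projective geometrically connected curve $C$ over $K_{0}$ of genus at least $2$, such that $S = C(K_{0})$ is finite. Let $J$ be the Jacobian of $C$. We work in the language of rings with constants for $K_{0}$. The theory $T^{0}$ says that $K$ is a field containing $K_{0}$ and that $C(K) = S$. It is an inductive theory.

\begin{rem}
Suppose $C$ is given by $y^{2} = f(t)$. When $f(t) \neq 0$, the plane $X^{2} - f(t)Y^{2}$ has Witt defect $0$ (it is hyperbolic) if $f(t)$ is a square, and defect $1$ otherwise. Thus $T^{0}$ prescribes defect $1$ for all members of this family, apart from finitely many named exceptions.
\end{rem}

We need two classical properties of $J$.

\begin{fact}\label{fact:sum}
If $k \supseteq K_{0}$ is algebraically closed and $F_{1},F_{2}$ are independent over $k$, then $J(F_{1}F_{2}) = J(F_{1}) + J(F_{2})$. Indeed, a rational map from a product of two smooth projective varieties to an abelian variety is a morphism, and is the sum of two morphisms defined on the factors \cite[\S\S 2, 3]{Mil86}.
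\end{fact}

\begin{lem}\label{lem:difference}
The map $C \times C \to J$, $(P,P') \mapsto [P - P']$, has finite fibres over all points other than $0$.
\end{lem}

\begin{proof}
Suppose $P \neq P'$ and $P - P' \sim Q - Q'$ with $(Q,Q') \neq (P,P')$. Then $P \neq Q$, so $P + Q'$ and $Q + P'$ are distinct linearly equivalent divisors. Hence $C$ is hyperelliptic, with involution $\iota$ say, and $(Q,Q') = (\iota P', \iota P)$.
\end{proof}

\subsection{Extension of scalars}

The next two lemmas provide field extensions that add no points to $C$.

\begin{lem}\label{lem:product}
If $F_{1}$ and $F_{2}$ are independent regular extensions of $F \supseteq K_{0}$, then $C(F_{1}F_{2}) = C(F_{1}) \cup C(F_{2})$.
\end{lem}

\begin{proof}
Since $F_{1}F_{2} \cap F_{i}^{\alg} = F_{i}$, we may assume that $F$, $F_{1}$ and $F_{2}$ are algebraically closed. Embed $C$ in $J$ using an $F$-point. By Fact \ref{fact:sum}, any $P \in C(F_{1}F_{2})$ is a sum $P_{1} + P_{2}$ with $P_{i} \in J(F_{i})$. Let $V_{i}$ be the locus of $P_{i}$ over $F$. By independence, $V_{1} + V_{2} \subseteq C$. Suppose both $V_{i}$ are infinite, and take $v \neq v'$ in $V_{2}$. Then the pairs $(u+v,u+v')$ with $u \in V_{1}$ contradict Lemma \ref{lem:difference}. So one of the $P_{i}$ lies in $J(F)$.
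\end{proof}

\begin{lem}\label{lem:weil}
Every $F \models T^{0}$ has an extension $F' \models T^{0}$ such that every model of $T^{0}$ containing $F'$ is regular over $F$.
\end{lem}

\begin{proof}
For a finite extension $L/F$ of degree $n \geq 2$, let $R_{L}$ be the Weil restriction of $C_{L}$ to $F$. Over $F^{\alg}$ it is a product of $n$ copies of $C$, which $G(F)$ permutes transitively. By Lemma \ref{lem:product}, a point of $C(F(R_{L}))$ is defined over the function field of one of these factors. Being $G(F)$-invariant, it is defined over the function field of each of them, and so it is constant. Hence $F(R_{L}) \models T^{0}$.

Let $F'$ be an independent compositum of all the $F(R_{L})$. Then $F' \models T^{0}$ by Lemma \ref{lem:product}. The generic point of $R_{L}$ corresponds to a point of $C$ over the field $F(R_{L}) \otimes_{F} L$ which is not in $S$. So no $L$ embeds over $F$ into a model of $T^{0}$ containing $F'$.
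\end{proof}

\subsection{The model companion}

Call $H \in K[x_{1},\ldots,x_{r},y]$ \emph{admissible} if it is absolutely irreducible and monic in $y$, and put $K_{H} = K(\bar{x})[y]/(H)$. Fix a projective embedding of $C$ over $K_{0}$.

\begin{lem}\label{lem:bound}
For all $r,d$ there is $N$ with the following property. If $K \supseteq K_{0}$ and $H$ is admissible of degree at most $d$, then every point of $C(K_{H})$ has homogeneous coordinates of the form $\sum_{j<d} c_{j}(\bar{x})y^{j}$, where each $c_{j}$ is a quotient of polynomials of degree at most $N$.
\end{lem}

\begin{proof}
Below, `bounded' means bounded in terms of $r$, $d$ and $C$. Normalize one coordinate of $P \in C(K_{H})$ to be $1$, and let $h$ be any other. Fix $i \leq r$. Over the algebraic closure of $K(x_{l} : l \neq i)$, the polynomial $H$ defines a reduced plane curve with at most $d$ components, each of genus at most $d^{2}$. By the Hurwitz formula, $P$ is constant or of bounded degree on each component. So, for $j<d$, the function $hy^{j}$ has a bounded number of poles on the normalized components, counted with multiplicity. Its trace to $K(\bar{x})$ therefore has bounded degree in $x_{i}$.

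This holds for every $i$, so the traces $\mathrm{Tr}(hy^{j})$ have bounded degree. The matrix $(\mathrm{Tr}(y^{j+l}))_{j,l<\deg_{y}H}$ is nonsingular, and its entries are polynomials of bounded degree. Cramer's rule now bounds the coefficients of $h$.
\end{proof}

\begin{prop}[Johnson--Ye]\label{prop:companion}
The theory $T^{0}$ has a model companion $T$.
\end{prop}

\begin{proof}
We claim that $K \models T^{0}$ is existentially closed if and only if the following hold:
\begin{enumerate}
\item $C(L) \neq S$ for every proper finite extension $L/K$.
\item If $H$ is admissible with $C(K_{H}) = S$, and $0 \neq g \in K[\bar{x}]$, then $H = 0 \wedge g \neq 0$ has a solution in $K$.
\end{enumerate}
Both conditions are clearly necessary. Assume they hold, and let $K \subseteq K' \models T^{0}$. By (1), $K'/K$ is regular. So each finitely generated $K$-subalgebra of $K'$ lies in a subring of the form $K[\bar{x},y,1/g]/(H)$ with $H$ admissible. By (2), this subring has a $K$-homomorphism to $K$, which proves the claim.

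Condition (1) is first-order because extensions of a given degree are uniformly interpretable. Condition (2) is first-order by Lemma \ref{lem:bound}.
\end{proof}

Let $\MM$ be a monster model of some completion of $T$. A subfield of $\MM$ is \emph{closed} if it contains $K_{0}$ and is relatively algebraically closed in $\MM$. We write $\cl(X)$ for the least closed subfield containing $X$.

\begin{cor}\label{cor:types}
\leavevmode
\begin{enumerate}
\item Every $K_{0}$-isomorphism between closed subfields of $\MM$ is elementary.
\item If $F$ is small and closed, and $F' \models T^{0}$ is a small regular extension of $F$, then $F'$ embeds into $\MM$ over $F$ with closed image.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose $K_{1},K_{2} \models T$ are regular over a common subfield $F \supseteq K_{0}$. By Lemma \ref{lem:product}, their independent compositum over $F$ satisfies $T^{0}$, so it embeds in a model of $T$. By model completeness, $K_{1} \equiv_{F} K_{2}$. This proves (1). For (2), Lemma \ref{lem:weil} gives a small $K \models T$ which is regular over $F'$. Then $K \equiv_{F} \MM$, so $K$ embeds elementarily into $\MM$ over $F$.
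\end{proof}

\section{Amalgams of three fields}\label{sec:amalgams}

\begin{defn}
The \emph{Fermat curve} $\Phi_{n}$ is the plane curve $X^{n} + Y^{n} = Z^{n}$. A curve is \emph{covered by a Fermat curve} if, over an algebraic closure of its ground field, it receives a non-constant morphism from some $\Phi_{n}$. This property is unchanged by extension of the ground field.
\end{defn}

In this section $k$ is an algebraically closed field, and $C$ is a smooth projective connected curve over $k$ of genus at least $2$ which is not covered by a Fermat curve. Inside some larger field, we fix algebraically closed extensions $A_{1},A_{2},A_{3}$ of $k$ which are independent over $k$. We put
$$
A_{ij} = (A_{i}A_{j})^{\alg}, \qquad G_{ij} = \Gal(A_{ij}/A_{i}A_{j}), \qquad E = A_{12}A_{13}A_{23}.
$$
Our aim is to determine $C(E)$.

\subsection{Galois groups}

The following lemma is familiar from the independence theorem for difference fields \cite{CH99}.

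\begin{lem}\label{lem:galois}
\leavevmode
\begin{enumerate}
\item $A_{12}$ and $A_{13}A_{23}$ are linearly disjoint over $A_{1}A_{2}$, and likewise after permuting the indices.
\item $\Gal(E/A_{1}A_{2}A_{3}) = G_{12} \times G_{13} \times G_{23}$.
\item For $i<j$, let $\sigma_{ij}$ be an automorphism of $A_{ij}$ which maps each of $k$, $A_{i}$ and $A_{j}$ onto itself. If any two of these agree on the field $A_{i}$ that they share, then they have a common extension to $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $A_{12}/A_{1}A_{2}$ is Galois, it suffices to show that any $e \in A_{12} \cap A_{13}A_{23}$ lies in $A_{1}A_{2}$. Write $e = \sum u_{l}v_{l} / \sum u'_{l}v'_{l}$. Here, for some finite tuple $\bar{d}$ from $A_{3}$, the $u_{l},u'_{l}$ are roots of monic polynomials over $A_{1}(\bar{d})$ and the $v_{l},v'_{l}$ are roots of monic polynomials over $A_{2}(\bar{d})$. The existence of such roots, with all denominators non-zero, is expressed by a formula in $\bar{d}$ over $A_{12}$. In ACF, $\tp(\bar{d}/A_{12})$ is finitely satisfiable in $k$. Replacing $\bar{d}$ by a tuple from $k$, we obtain an expression for $e$ with $u_{l},u'_{l} \in A_{1}$ and $v_{l},v'_{l} \in A_{2}$.

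(2) Restriction embeds the Galois group in the product, and by (1) the image contains each factor.

(3) The given maps induce an automorphism of $A_{1} \otimes_{k} A_{2} \otimes_{k} A_{3}$, and hence of $A_{1}A_{2}A_{3}$. Any extension $\rho$ of it to the algebraic closure preserves each $A_{ij}$, and $\rho^{-1}\sigma_{ij} \in G_{ij}$. By (2), we can correct $\rho$ on the three fields simultaneously.
\end{proof}

From now on, an element of $G_{ij}$ acts on $E$ by fixing the other two sides pointwise. In particular, elements of different $G_{ij}$ commute.

\subsection{Rational maps at surface singularities}

The hypothesis on $C$ enters only through the next lemma, in which we take $k = \mathbb{C}$.

\begin{lem}\label{lem:local}
Let $V$ be a normal complex algebraic surface and $\xi \in V$. Suppose that $V$ is smooth at $\xi$, or that $(V,\xi)$ is analytically isomorphic to the germ at the origin of $w^{m} = v^{q} - u^{p}$ for some $m,p,q \geq 1$. Then every rational map $P : V \dashrightarrow C$ is regular at $\xi$.
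\end{lem}

\begin{proof}
A meromorphic map from a smooth surface to $C$ is holomorphic. Indeed, its indeterminacy is resolved by blowing up points, and every map from an exceptional $\PP^{1}$ to $C$ is constant. This settles the first case.

In the second case let $n = mpq$. The map
$$
(u_{0},v_{0},w_{0}) \mapsto (u_{0}^{n/p}, v_{0}^{n/q}, w_{0}^{n/m})
$$
is a finite surjection from the cone $w_{0}^{n} = v_{0}^{n} - u_{0}^{n}$ onto our surface, and only the vertex maps to the origin. Blowing up the vertex, we get a smooth surface with a proper surjection onto a neighbourhood of $\xi$, whose fibre over $\xi$ is $\Phi_{n}$. The pullback of $P$ to this surface is holomorphic, and it is constant on $\Phi_{n}$ by hypothesis. So the closure of the graph of $P$ has a single point over $\xi$. As $V$ is normal, Zariski's main theorem shows that $P$ is regular at $\xi$.
\end{proof}

\subsection{Second differences}

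In this subsection we assume that $k$ is countable and that each $A_{i}$ has transcendence degree $1$ over $k$. Write $B = A_{2}$, $A_{1} = k(x)^{\alg}$ and $A_{3} = k(z)^{\alg}$. Thus $A_{12} = B(x)^{\alg}$ and $A_{23} = B(z)^{\alg}$.

\begin{fact}\label{fact:descent}
A finite extension of $B(x)$ is contained in $A_{1}B$ if and only if it is unramified over every point of $\PP^{1}(B) \setminus \PP^{1}(k)$. This is the invariance of the fundamental group of a punctured line under extension of algebraically closed fields of characteristic $0$ \cite[Exp.~XIII]{SGA1}.
\end{fact}

Call an automorphism of $A_{12}$ over $B(x)$ \emph{moving} if it lies in the inertia group of a place above $x = b$, for some $b \in B \setminus k$. By Fact \ref{fact:descent}, the moving automorphisms belong to $G_{12}$ and generate a dense subgroup of it. Moving elements of $G_{23}$ are defined in the same way, using $z$.

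\begin{lem}\label{lem:second}
If $\tau \in G_{12}$ and $\tau' \in G_{23}$ are moving and $P \in C(E)$, then
$$
[\tau\tau'P - \tau P - \tau'P + P] = 0 \quad \text{in } J(E).
$$
\end{lem}

\begin{proof}
Choose finite Galois extensions $L_{1}/B(x)$, $L_{2}/B(z)$ and $L_{3}/k(x,z)$ such that $P$ is defined over $L = L_{1}L_{2}L_{3}$. Let $X$ and $Z$ be the smooth projective curves over $B$ with function fields $L_{1}$ and $L_{2}$. Then $\tau$ fixes a point $x_{0} \in X$ lying over some $b \in B \setminus k$, and $\tau'$ fixes a point $z_{0} \in Z$ lying over some $c \in B \setminus k$. Let $W$ be the normalization of $\PP^{1} \times \PP^{1}$ in $L_{3}$. It is defined over $k$, and it is \'etale over the complement of a curve $\Delta$ defined over $k$.

Let $\pi : V \to X \times Z$ be the normalization of $X \times Z$ in $L$. Then $V$ is a normal projective surface over $B$, and it is the normalization of a component of
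$$
Y = (X \times Z) \times_{\PP^{1} \times \PP^{1}} W_{B}.
$$
The elements of $C(L)$ are the rational maps $V \dashrightarrow C$. Both $\tau$ and $\tau'$ induce automorphisms of $V$, and they act on these maps by composition. We embed $B$ in $\mathbb{C}$ and extend scalars, which does not affect the identity to be proved. Put
$$
\Gamma_{1} = \pi^{-1}(\{x_{0}\} \times Z), \qquad \Gamma_{2} = \pi^{-1}(X \times \{z_{0}\}), \qquad \Gamma = \Gamma_{1} \cup \Gamma_{2}.
$$
The divisor $\{x_{0}\} \times Z + X \times \{z_{0}\}$ is ample and $\pi$ is finite. So $\Gamma$ supports an ample divisor, and every complete curve in $V$ meets $\Gamma$.

\medskip
\textbf{Step 1:} $\tau$ fixes $\Gamma_{1}$ pointwise, and $\tau'$ fixes $\Gamma_{2}$ pointwise.

Since $b \notin k$, the line $x = b$ is not contained in $\Delta$. So $Y$ is \'etale over $X \times Z$ above all but finitely many points of $\{x_{0}\} \times Z$. There $Y$ is smooth, and so $V \to Y$ is injective. Now $\tau$ fixes $L_{2}$ and $L_{3}$, so its action on $V$ lifts its action on $Y$ through the factor $X$. The latter action fixes every point above $x_{0}$. Thus $\tau$ fixes all but finitely many points of $\Gamma_{1}$. As $\Gamma_{1}$ has pure dimension $1$, it is fixed pointwise. The argument for $\tau'$ is symmetric.

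\medskip
\textbf{Step 2:} Every rational map $V \dashrightarrow C$ is regular at each point of $\Gamma$.

By symmetry, it is enough to consider $\xi \in \Gamma_{1}$. Let $(b,c')$ be its image in $\PP^{1} \times \PP^{1}$. If $(b,c') \notin \Delta$, then $V$ is smooth at $\xi$.

Suppose $(b,c') \in \Delta$. As $b \notin k$, this point is not a $k$-point and does not lie on a component of $\Delta$ on which $x$ is constant. The singular points of $\Delta$ are $k$-points, and so are the ramification points of either projection on the components where that projection is non-constant. Hence we can choose local analytic coordinates $s$ at $b$ and $r$ at $c'$ on the two factors, so that $\Delta$ is given locally by $r = s$ or by $r = 0$.

A connected normal cover of a bidisc branched along such a curve is cyclic. So $W$ has the local form $w^{m} = r - s$ or $w^{m} = r$, respectively. In suitable local coordinates $u$ on $X$ and $v$ on $Z$, we have $s = u^{p}$ and $r = v^{q}$. Thus $Y$ is given near the image of $\xi$ by
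$$
w^{m} = v^{q} - u^{p} \qquad \text{or} \qquad w^{m} = v^{q}.
$$
The first surface is a hypersurface with at most an isolated singularity, so it is normal and agrees locally with $V$. The second has smooth normalization. In all cases, Lemma \ref{lem:local} applies.

\medskip
\textbf{Step 3:} The identity holds.

Regard $Q = [\tau\tau'P - \tau P - \tau'P + P]$ as a rational map $V \dashrightarrow J$, and let $U$ be its domain. By Step 2, $\Gamma \subseteq U$. By Step 1, $\tau P$ agrees with $P$ on $\Gamma_{1}$, and $\tau\tau'P$ agrees with $\tau'P$ there. So $Q = 0$ on $\Gamma_{1}$. Since $\tau$ and $\tau'$ commute, $Q = 0$ on $\Gamma_{2}$ as well.

Suppose $Q(\eta) \neq 0$ for some $\eta \in U$. Choose a hyperplane section $H$ of $J$ that contains $Q(\eta)$ but not $0$. Then $Q^{-1}(H)$ is a non-empty closed subset of $U$ which is locally defined by one equation, so it contains a curve. It is closed in $U$ and disjoint from $\Gamma \subseteq U$, so the closure of this curve in $V$ misses $\Gamma$. This contradicts ampleness.
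\end{proof}

\begin{prop}\label{prop:rankone}
Under the assumptions of this subsection, $C(E) = C(A_{12}) \cup C(A_{13}) \cup C(A_{23})$.
\end{prop}

\begin{proof}
Let $P \in C(E)$. If all three groups $G_{ij}$ fix $P$, then $P \in C(A_{1}A_{2}A_{3})$, and $P$ lies in some $C(A_{i})$ by Lemma \ref{lem:product}. So, by symmetry, we may assume that $gP \neq P$ for some $g \in G_{12}$. Put $R = [gP - P] \neq 0$.

Let $\tau' \in G_{23}$ be moving. By Lemma \ref{lem:second}, the point $[\tau'P - P]$ is fixed by all moving elements of $G_{12}$, and hence by $g$. Equivalently, $\tau'$ fixes $R$. As $\tau'$ was arbitrary, $G_{23}$ fixes $R$. Exchanging the roles of $A_{1}$ and $A_{2}$, we see that $G_{13}$ fixes $R$ too. So $R \in J(A_{12}A_{3})$, and by Fact \ref{fact:sum} we have $R = R_{1} + R_{2}$ with $R_{1} \in J(A_{12})$ and $R_{2} \in J(A_{3})$.

Choose $n \geq 1$ with $g^{n}P = P$. Then
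$$
0 = \sum_{i<n} g^{i}R = \sum_{i<n} g^{i}R_{1} + nR_{2}.
$$
So $nR_{2} \in J(A_{12}) \cap J(A_{3}) = J(k)$. Multiplication by $n$ has finite fibres, so $R_{2} \in J(k)$ and $R \in J(A_{12})$. By Lemma \ref{lem:difference}, the pair $(gP,P)$ is algebraic over $A_{12}$. Hence $P \in C(A_{12})$.
\end{proof}

\subsection{Points of the amalgam}

We now drop the assumptions on cardinality and transcendence degree.

\begin{thm}\label{thm:amalgam}
If $C$ is not covered by a Fermat curve, then
$$
C(A_{12}A_{13}A_{23}) = C(A_{12}) \cup C(A_{13}) \cup C(A_{23}).
$$
\end{thm}

\begin{proof}
Let $P \in C(E)$. Only finitely many elements are involved in $C$ and $P$. So, after shrinking the fields, we may assume that $k$ is countable and that each $A_{i}$ has finite transcendence degree over $k$. We use induction on the sum of the three degrees. If some $A_{i}$ equals $k$, then $E$ is one of the three sides and there is nothing to prove. If all three degrees are $1$, we apply Proposition \ref{prop:rankone}.

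Otherwise we may assume that there is an algebraically closed $k'$ with $k \subsetneq k' \subsetneq A_{1}$. Put
$$
A'_{2} = (k'A_{2})^{\alg}, \qquad A'_{3} = (k'A_{3})^{\alg}, \qquad A'_{23} = (k'A_{2}A_{3})^{\alg}.
$$
The triple $(A_{1},A'_{2},A'_{3})$ is independent over $k'$, and its sides are $A_{12}$, $A_{13}$ and $A'_{23}$. By induction, $P$ is defined over one of these, and we may assume it is $A'_{23}$.

By Lemma \ref{lem:galois}(1), $A'_{23}$ is linearly disjoint from $A_{12}A_{13}$ over $A'_{2}A'_{3}$. It is therefore linearly disjoint from $E$ over the intermediate field $A'_{2}A'_{3}A_{23}$. So $P$ is defined over $A'_{2}A'_{3}A_{23}$, which is the compositum of the sides of the triple $(k',A_{2},A_{3})$ over $k$. By induction again, $P$ is defined over $A'_{2} \subseteq A_{12}$, over $A'_{3} \subseteq A_{13}$, or over $A_{23}$.
\end{proof}

\begin{rem}
The hypothesis is needed. For independent $x$, $y$, $z$, the point $(\sqrt[n]{x-y} : \sqrt[n]{y-z} : \sqrt[n]{x-z})$ of $\Phi_{n}$ lies in the amalgam and on none of its sides.
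\end{rem}

\section{Neostability}\label{sec:neo}

We return to the setting of Section \ref{sec:fields}, with no hypothesis on Fermat curves unless one is stated. Throughout, $M \prec \MM$ is a small model, tuples are small, and algebraic closures are taken in $\MM^{\alg}$.

\subsection{Independence}

Let $q \supseteq \tp(b/M)$ be a global $M$-invariant type. A formula $\varphi(x;b)$ \emph{$q$-divides} if $\{\varphi(x;b_{i}) : i < \omega\}$ is inconsistent for a Morley sequence $(b_{i})$ in $q$ over $M$. It \emph{Kim-divides} over $M$ if it $q$-divides for some such $q$. We write $a \ind^{K}_{M} b$ if no formula in $\tp(a/Mb)$ Kim-divides over $M$. The first part of the following fact can serve as the definition of NSOP$_{1}$.

\begin{fact}\label{fact:kim}
\leavevmode
\begin{enumerate}
\item A complete theory is NSOP$_{1}$ if and only if, over every model $M$, a formula $\varphi(x;b)$ that Kim-divides must $q$-divide for every global $M$-invariant $q \supseteq \tp(b/M)$ \cite[Theorem 3.16]{KR20}.
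\item In an NSOP$_{1}$ theory, suppose $a \equiv_{M} a'$, $a \ind^{K}_{M} b$, $a' \ind^{K}_{M} c$ and $b \ind^{K}_{M} c$. Then there is $a''$ with $a'' \equiv_{Mb} a$, $a'' \equiv_{Mc} a'$ and $a'' \ind^{K}_{M} bc$ \cite[Proposition 3.19, Theorem 6.5]{KR20}.
\end{enumerate}
\end{fact}

\begin{defn}
We write $a \ind^{*}_{M} b$ if $M(a)$ and $M(b)$ are independent over $M$ and
\begin{equation}\label{eq:galois}
\MM \cdot M(a)^{\alg} \ \cap\ \MM \cdot M(b)^{\alg} \ =\ \MM \cdot M^{\alg}.
\end{equation}
\end{defn}

This relation is invariant, symmetric and monotone. For a monic $r \in \MM[X]$, let $N_{r}$ be its splitting field over $\MM$. Then \eqref{eq:galois} says that $N_{r} \cap N_{s} \subseteq \MM M^{\alg}$ for all monic $r$ over $M(a)$ and $s$ over $M(b)$.

\begin{lem}\label{lem:fibre}
Let $F$ be a closed field containing $M(a,b)$. Then \eqref{eq:galois} holds if and only if the restriction map
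$$
G(F) \to G(\cl(Ma)) \times_{G(M)} G(\cl(Mb))
$$
is surjective.
\end{lem}

\begin{proof}
As $\MM$ is regular over $F$, the map $G(\MM) \to G(F)$ is onto, so we may take $F = \MM$. By regularity again, the three composita in \eqref{eq:galois} have Galois groups $G(\cl(Ma))$, $G(\cl(Mb))$ and $G(M)$ over $\MM$. The Galois group of a compositum of two Galois extensions is the fibre product of their groups over the group of their intersection. The lemma follows.
\end{proof}

\begin{lem}\label{lem:witness}
Suppose $b_{i} \ind^{*}_{M} b_{<i}$ and $ab_{i} \equiv_{M} ab_{0}$ for all $i < \omega$. Then $a \ind^{*}_{M} b_{0}$.
\end{lem}

\begin{proof}
We may assume that the tuples are finite. Let $d$ be the transcendence degree of $b_{0}$ over $M$. If its degree over $M(a)$ were smaller, then computing the degree of $b_{<n}$ over $M$ would give $nd \leq |a| + n(d-1)$ for all $n$, which is absurd.

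Now suppose $N_{r} \cap N_{s_{0}} \not\subseteq \MM M^{\alg}$, with $r$ over $M(a)$ and $s_{0}$ over $M(b_{0})$. Let $s_{i}$ be the corresponding polynomial over $M(b_{i})$. Applying automorphisms over $Ma$, we get $N_{r} \cap N_{s_{i}} \not\subseteq \MM M^{\alg}$ for all $i$. But $N_{r}/\MM$ has finitely many intermediate fields, so $N_{r} \cap N_{s_{i}} = N_{r} \cap N_{s_{j}}$ for some $i<j$. This contradicts $b_{j} \ind^{*}_{M} b_{i}$.
\end{proof}

\begin{lem}\label{lem:invariant}
If $\tp(a/Mb)$ extends to a global $M$-invariant type, then $a \ind^{*}_{M} b$.
\end{lem}

\begin{proof}
First assume that $\tp(a/Mb)$ is finitely satisfiable in $M$. A non-trivial linear relation over $M[a]$ among elements of $M[b]$ specializes to one over $M$. So $M(a)$ and $M(b)$ are linearly disjoint over $M$.

Let $r$ and $s$ be monic polynomials over $M(a)$ and $M(b)$, and choose a monic $s'$ over $M$ with $N_{s} \cap \MM M^{\alg} \subseteq N_{s'}$. The condition $N_{r} \cap N_{s} \not\subseteq N_{s'}$ is first-order in the coefficients of the three polynomials. If it held, it would also hold with $r$ replaced by a polynomial over $M$, contrary to the choice of $s'$. This proves \eqref{eq:galois}.

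In general, let $p$ be the given invariant type, and let $(b_{i})$ be a Morley sequence in a coheir over $M$ with $b_{0} = b$. By the case just treated, $b_{i} \ind^{*}_{M} b_{<i}$. If $a'$ realizes $p$ over $M(b_{i})_{i<\omega}$, then $a'b_{i} \equiv_{M} ab$ for all $i$. Now apply Lemma \ref{lem:witness}.
\end{proof}

\subsection{NSOP$_{1}$}

Theorem \ref{thm:amalgam} gives the independence theorem for $\ind^{*}$.

\begin{prop}\label{prop:independence}
Assume $C$ is not covered by a Fermat curve. Suppose $a \equiv_{M} a'$, $a \ind^{*}_{M} b$, $a' \ind^{*}_{M} c$ and $b \ind^{*}_{M} c$. Then there is $a''$ with $a'' \equiv_{Mb} a$, $a'' \equiv_{Mc} a'$ and $a'' \ind^{*}_{M} bc$.
\end{prop}

\begin{proof}
Put $F_{2} = \cl(Mb)$, $F_{3} = \cl(Mc)$ and $F_{23} = \cl(Mbc)$. Fix an $M$-isomorphism $\cl(Ma) \cong \cl(Ma')$ taking $a$ to $a'$. Let $F_{1} \subseteq \MM^{\alg}$ be a copy of this field over $M$ which is independent from $F_{23}$ over $M$. Both $\cl(Ma)$ and $F_{1}$ are linearly disjoint from $F_{2}$ over $M$.  So the isomorphism $\cl(Ma) \to F_{1}$ extends to an $F_{2}$-embedding of $\cl(Mab)$ into $\MM^{\alg}$. Call its image $F_{12}$. In the same way we obtain a copy $F_{13}$ of $\cl(Ma'c)$ over $F_{3}$. Let
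$$
F = F_{12}F_{13}F_{23}.
$$
We use the notation of Section \ref{sec:amalgams} with $k = M^{\alg}$ and $A_{i} = F_{i}^{\alg}$. Then $A_{ij} = F_{ij}^{\alg}$ and $F \subseteq E$.

By Lemma \ref{lem:fibre}, each of the three maps $G(F_{ij}) \to G(F_{i}) \times_{G(M)} G(F_{j})$ is onto. Let $\{i,j,l\} = \{1,2,3\}$, and suppose $\sigma \in G(F_{ij})$ and $\alpha \in G(F_{l})$ agree on $k$. Lift $(\sigma|_{A_{i}},\alpha)$ to $G(F_{il})$, and lift $(\sigma|_{A_{j}},\alpha)$ to $G(F_{jl})$. By Lemma \ref{lem:galois}(3), these lifts and $\sigma$ extend to an automorphism of $E$, which fixes $F$. Therefore
\begin{equation}\label{eq:onto}
G(F) \to G(F_{l}) \times_{G(M)} G(F_{ij}) \quad \text{is onto.}
\end{equation}
Since $G(F_{l}) \to G(M)$ is onto, so is $G(F) \to G(F_{ij})$. Hence $F \cap A_{ij} = F_{ij}$, that is, $F$ is regular over each $F_{ij}$.

By Theorem \ref{thm:amalgam}, every point of $C(F)$ is defined over some $A_{ij}$, and hence over $F_{ij}$. Each $F_{ij}$ satisfies $T^{0}$, so $F \models T^{0}$. By Corollary \ref{cor:types}(2), $F$ embeds into $\MM$ over $F_{23}$ with closed image. Let $a''$ be the image of the copy of $a$ in $F_{1}$. The images of $F_{1}$, $F_{12}$ and $F_{13}$ are closed. So $a'' \equiv_{Mb} a$ and $a'' \equiv_{Mc} a'$ by Corollary \ref{cor:types}(1). Finally, $a'' \ind^{*}_{M} bc$ follows from the choice of $F_{1}$, from \eqref{eq:onto} with $l = 1$, and from Lemma \ref{lem:fibre}.
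\end{proof}

\begin{thm}\label{thm:main}
If $C$ is not covered by a Fermat curve, then every completion of $T$ is NSOP$_{1}$. Moreover, for every model $M$, we have $a \ind^{K}_{M} b$ if and only if $a \ind^{*}_{M} b$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:invariant}, every Morley sequence $(b_{i})$ in a global $M$-invariant type satisfies $b_{i} \ind^{*}_{M} b_{<i}$.

Suppose $a \ind^{*}_{M} b$, and let $(b_{i})$ be such a sequence with $b_{0} = b$. We construct $a_{n}$ with $a_{n} \ind^{*}_{M} b_{\leq n}$ and $a_{n}b_{i} \equiv_{M} ab$ for all $i \leq n$. Take $a_{0} = a$. Given $a_{n}$, choose $a'$ with $a'b_{n+1} \equiv_{M} ab$. Proposition \ref{prop:independence}, applied to $a_{n}$ over $b_{\leq n}$ and $a'$ over $b_{n+1}$, gives $a_{n+1}$. It follows that no formula of $\tp(a/Mb)$ Kim-divides, so $a \ind^{K}_{M} b$.

Conversely, if $a \ind^{K}_{M} b$, then by compactness there is $a'$ with $a'b_{i} \equiv_{M} ab$ for all $i$. So $a \ind^{*}_{M} b$ by Lemma \ref{lem:witness}.

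Finally, suppose $\varphi(x;b)$ does not $q$-divide for some global $M$-invariant $q \supseteq \tp(b/M)$. Let $(b_{i})$ be a Morley sequence in $q$ with $b_{0} = b$. By Ramsey's theorem and compactness, there is $a \models \varphi(x;b)$ such that $(b_{i})$ is indiscernible over $Ma$. Lemma \ref{lem:witness} gives $a \ind^{*}_{M} b$, so $\varphi(x;b)$ does not Kim-divide. By Fact \ref{fact:kim}(1), the theory is NSOP$_{1}$.
\end{proof}

\subsection{Curves covered by Fermat curves}

The next proposition adapts the Fermat example of \cite{JY23}.

\begin{prop}\label{prop:fermat}
Suppose that, for some $n \geq 1$ and $\alpha,\beta,\gamma \in M^{\times}$, there is a non-constant morphism over $M$ from the curve $\alpha X^{n} + \beta Y^{n} + \gamma Z^{n} = 0$ to $C$. Then $\mathrm{Th}(M)$ has SOP$_{1}$.
\end{prop}

\begin{proof}
Call a tuple $\bar{u}$ \emph{free} over a small closed field $F$ if its entries are algebraically independent over $F$ and $F(\bar{u})$ is closed. Purely transcendental extensions add no points to $C$. So, by Corollary \ref{cor:types}, free tuples of each small length exist and have a unique type over $F$. An element free over $F$ is free over each closed subfield of $F$. Hence free elements define a global invariant type $p$, whose Morley sequences over $M$ are the free sequences.

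Assume that $\mathrm{Th}(M)$ is NSOP$_{1}$. For $\lambda \in M^{\times}$, let $q_{\lambda}$ be the type over $M$ of $(a, a - \lambda w^{n})$, where $(a,w)$ is free over $M$. Both coordinates realize $p|_{M}$. We claim that $(a,b) \models q_{\lambda}$ implies $a \ind^{K}_{M} b$.

Take a free sequence $(a,w_{0},w_{1},\ldots)$ and put $b_{i} = a - \lambda w_{i}^{n}$, so that $(a,b_{i}) \models q_{\lambda}$ for all $i$. The elements $a,b_{0},b_{1},\ldots$ are algebraically independent over $M$. By Kummer theory, the equations $\lambda w_{i}^{n} = a - b_{i}$ for $i \leq r$ define an absolutely irreducible curve over $M(b_{\leq r})$. So the closed field $M(a,w_{\leq r})$ is regular over $M(b_{\leq r})$, and $(b_{i})$ is a Morley sequence in $p$. Thus no formula of $q_{\lambda}(x,b)$ $p$-divides, and the claim follows from Fact \ref{fact:kim}(1).

By Fact \ref{fact:kim}(2), there are $a,b,c$ with $(a,b) \models q_{\alpha}$, $(b,c) \models q_{\beta}$, $(a,c) \models q_{-\gamma}$ and $a \ind^{K}_{M} bc$. Writing $a - b = \alpha X^{n}$, $b - c = \beta Y^{n}$ and $c - a = \gamma Z^{n}$ gives an $\MM$-point of the diagonal curve. Since $a \notin M$ and $a \ind^{K}_{M} bc$, we have $a \notin M(b,c)$. So $(a-b)/(b-c)$ is not in $M$, and is therefore transcendental over $M$. The image of our point in $C(\MM)$ is then transcendental over $M$, which contradicts $C(\MM) = S$.
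\end{proof}

\begin{cor}\label{cor:sharp}
Let $C$ be a smooth projective geometrically connected curve of genus at least $2$ over a number field. The following are equivalent:
\begin{enumerate}
\item $C$ is not covered by a Fermat curve.
\item For every finite extension $K_{0}$ of the ground field, all completions of the corresponding theory $T$ are NSOP$_{1}$.
\end{enumerate}
\end{cor}

\begin{proof}
The sets $C(K_{0})$ are finite by Faltings' theorem \cite{Fal83}, so these theories are defined. Theorem \ref{thm:main} shows that (1) implies (2). If (1) fails, choose $K_{0}$ over which a non-constant morphism $\Phi_{n} \to C$ is defined, and apply Proposition \ref{prop:fermat}.
\end{proof}

\begin{rem}
We have not determined what happens for an individual model $M$ when $C$ is covered by a Fermat curve but no diagonal curve maps onto $C$ over $M$.
\end{rem}

\subsection{Examples}

It remains to exhibit curves to which Theorem \ref{thm:main} applies.

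\begin{fact}\label{fact:cm}
The Jacobian of a Fermat curve is isogenous to a product of abelian varieties with complex multiplication \cite{KoR78}. The $j$-invariant of an elliptic curve with complex multiplication is an algebraic integer.
\end{fact}

A non-constant morphism of curves induces a surjection of Jacobians. So a curve covered by a Fermat curve has a Jacobian of CM type. In particular, it cannot map onto an elliptic curve with non-integral $j$-invariant.

\begin{cor}\label{cor:examples}
\leavevmode
\begin{enumerate}
\item There is an NSOP$_{1}$ field of characteristic $0$ which is large but not PAC.
\item There is an NSOP$_{1}$ field of characteristic $0$ which is not large.
\end{enumerate}
\end{cor}

\begin{proof}
Take $K_{0} = \mathbb{Q}$, and let $C_{\pm}$ be the smooth projective curve of genus $2$ given by
$$
y^{2} = \pm (t^{2}+1)(t^{2}+2)(t^{2}+4).
$$
It maps onto the elliptic curve $y^{2} = \pm(u+1)(u+2)(u+4)$, which has Legendre parameter $3$ and $j$-invariant $21952/9$. So $C_{\pm}$ is not covered by a Fermat curve. By Theorem \ref{thm:main}, every model $K$ of the corresponding theory $T$ is NSOP$_{1}$.

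(1) The curve $C_{-}$ has no real points, so $S = \emptyset$ and $K$ is not PAC. As $C_{-}$ is projective, a point over $K((\varepsilon))$ would specialize to a point over $K$. Hence $K((\varepsilon)) \models T^{0}$, and $K$ is existentially closed in $K((\varepsilon))$. This is equivalent to $K$ being large \cite[Proposition 1.1]{Pop96}.

(2) The curve $C_{+}$ has two rational points at infinity, and $C_{+}(\mathbb{Q})$ is finite by \cite{Fal83}. So $C_{+}(K) = S$ is finite and non-empty, and $K$ is not large.
\end{proof}

\end{document}
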